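\documentclass[acmsmall,nonacm]{acmart}
\usepackage{stmaryrd,mathpartir}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Dist}{\mathbf{Dist}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Skip}{\mathbf{skip}}
\newcommand{\Rand}{\stackrel{\$}{\leftarrow}}
\newcommand{\Cond}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}
\newcommand{\While}[2]{\mathbf{while}\ #1\ \mathbf{do}\ #2}
\newcommand{\one}{\langle 1\rangle}
\newcommand{\two}{\langle 2\rangle}
\newcommand{\rpe}{\mathit{rpe}}
\newcommand{\lrpe}{\widetilde{\mathit{rpe}}}
\newcommand{\wpl}{\mathit{wp}_1}
\newcommand{\out}{\mathit{out}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\jdg}[4]{\vdash\{#1\}\ #2\sim #3\ \{#4\}}
\newcommand{\ann}[4]{#1\rightsquigarrow #2 : #3\Rightarrow #4}

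\begin{document}

\title{A Complete Pre-Expectation Calculus for Probabilistic Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relational pre-expectation calculus of Aguirre et al.\ gives upper bounds on
the Kantorovich distance between two runs of a discrete probabilistic program.
Later logics based on Kantorovich duality are complete, but only for discrete
programs that terminate almost surely, and their key rule becomes unsound if
programs sample real numbers. We give a calculus that is sound and complete with
neither restriction. Its least derivable pre-expectation equals the Kantorovich
distance for every pair of while-programs with Borel sampling and every Borel
(even lower semianalytic) post-expectation with values in $[0,\infty]$. The new
ingredient is a rule for probabilistic prophecy variables. Derivations are finite
and need only integer variants for termination. The Boolean fragment is complete
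for \textsc{pRHL} judgments, and for programs over the integers the calculus is
relatively complete in the sense of Cook. We also show that the original calculus
is sound for continuous distributions, and we determine which sampling commands
make it continuous.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Expected sensitivity} measures how far apart the outputs of two
probabilistic computations are, as a function of their inputs. To make it
precise, one fixes a cost $E$ on pairs of outputs and takes the least expected
cost over all couplings of the two output distributions. This number is the
\emph{Kantorovich distance}. Total Variation distance, Wasserstein distance and
equality in distribution all correspond to particular choices of $E$.

Aguirre et al.~\cite{rpe} introduced a relational pre-expectation calculus for
this quantity. Their main theorem says that the calculus yields an upper bound,
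provided that programs sample from discrete distributions. The bound can be
infinite when the distance is zero, and they left relative completeness as an open
problem. Completeness results were later obtained for particular
properties~\cite{erhl}, for bounded post-expectations~\cite{qotl}, and for
unbounded ones~\cite{unbounded}. The last of these is the strongest result we know
of. It assumes that there are countably many states and that both programs
terminate almost surely. This paper removes both assumptions.

\subsubsection*{Approach}
We derive judgments $\jdg{F}{c_1}{c_2}{E}$, and we prove that such a judgment is
derivable \emph{if and only if} $F$ bounds the Kantorovich distance for $E$
between the outputs of $c_1$ and $c_2$. Divergence is treated as one more output,
to which $E$ may assign any cost. Most of our rules are forms of familiar coupling
rules. The exception lets each program acquire a ghost variable that is sampled at
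the start and is correlated with later random choices. We call it a
\emph{prophecy variable}, after Abadi and Lamport~\cite{AL}. It is justified by
one equation between distributions for each instruction.

\paragraph*{Why do we need prophecies?}
A syntax-directed proof can couple two samples only if it reaches them at the same
moment. An optimal coupling may have to match the first sample of one run with the
last sample of the other. The existing complete logics avoid this problem by not
constructing couplings: they use Kantorovich duality to replace a relational goal
by a family of unary ones. Duality fails for continuous distributions and
$\infty$-valued costs, which include all Boolean post-conditions. A prophecy
instead makes the late sample available early, so that the usual rules can
construct the coupling.

\paragraph*{Challenges of removing the assumptions}
With continuous sampling, the Kantorovich distance of a Borel cost need not be a
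Borel function of the inputs, and loop bounds cannot be obtained from a
continuity argument. We handle both issues with the lower semianalytic functions
of dynamic programming~\cite{BS}. Without almost-sure termination, a proof may have
to bound the probability of divergence from above, which invariants alone cannot
do. Here prophecies help a second time. A prophecy can announce whether the run
will terminate and after how many steps, and then an integer variant suffices.

\subsubsection*{Contributions and outline}
After the preliminaries (\S\ref{sec:prelim}), we present the following results.
\begin{itemize}
\item We prove that the calculus is sound and complete for all programs and all
  post-expectations. Boolean judgments have Boolean derivations, so we also obtain
  a complete extension of \textsc{pRHL}~\cite{prhl} (\S\ref{sec:calculus}).
\item We embed the calculus of~\cite{rpe}, which extends its soundness theorem to
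  arbitrary Borel distributions (\S\ref{sec:embed}).
\item We verify an equivalence between two programs that sample real matrices and
  may diverge (\S\ref{sec:example}).
\item We prove relative completeness over first-order arithmetic. We also extend
  the continuity theorem of~\cite{rpe} from finite to countable supports, and show
  that it extends no further (\S\ref{sec:ext}).
\end{itemize}
We close with related work (\S\ref{sec:related}) and a conclusion
(\S\ref{sec:conc}). Full proofs are in the appendices.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Basic probability concepts}
All spaces are nonempty standard Borel spaces. We write $\Dist(X)$ for the space
of probability measures on $X$ and $\delta_x$ for a point mass. A \emph{kernel} is
a Borel map $\kappa\colon X\to\Dist(Y)$. We write $\mu;\kappa$ for the measure
$\int\kappa(x)\,\mu(dx)$, and $\kappa;\kappa'$ for the composite kernel. A Borel
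map $p$ is identified with the kernel $x\mapsto\delta_{p(x)}$, so $\mu;p$ is the
image of $\mu$.

An \emph{expectation} on $X$ is a function $E\colon X\to[0,\infty]$ that is
\emph{lower semianalytic}: each set $\{E<r\}$ is analytic, that is, a Borel image
of a Borel set. Borel functions are expectations, and so are all functions on a
countable space. Expectations can be integrated against every probability measure.
Appendix~\ref{app:background} states the facts about them that we use.

We write $[P]$ for the indicator of $P$, and we let $0\cdot\infty=0$. As
in~\cite{erhl}, $P\mid E$ is the function equal to $E$ on $P$ and to $\infty$
elsewhere. An expectation is \emph{Boolean} if its values lie in $\{0,\infty\}$. A
predicate $P$ used as an expectation stands for $P\mid 0$.

\subsection{Programming language and semantics}
A program has finitely many variables, each ranging over a space. Their product is
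its state space $S$. Programs are given by
\[
 c ::= a \mid c;c \mid \Cond{e}{c}{c}\mid \While{e}{c}.
\]
A guard $e$ is a Borel subset of $S$. An \emph{atomic command} $a$ is given by a
kernel $\sem a\colon S\to\Dist(S)$. This covers $\Skip$, assignments
$x\leftarrow v$, and sampling $x\Rand d$ from a discrete or continuous
distribution that may depend on the state.

The \emph{program points} are the positions in front of an atomic command or a
guard, and the end of the program. A \emph{run} is a path of the usual Markov
chain on pairs of a point and a state. Let $S_\bot=S\uplus\{\bot\}$. The kernel
$\sem c\colon S_\bot\to\Dist(S_\bot)$ gives the law of the final state, which is
$\bot$ on infinite runs. We put $\sem c\bot=\delta_\bot$, and every guard is false
at $\bot$. As usual, $\sem{c;c'}=\sem c;\sem{c'}$. For a loop $w=\While{e}{c}$,
its \emph{step kernel} is $K=\sem{\Cond{e}{c}{\Skip}}$. Then $\sem w s$ is the law
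of the first state of the $K$-chain from $s$ at which $e$ is false, or of $\bot$
if there is no such state.

The two programs in a judgment may have different state spaces $S_1,S_2$. A
\emph{relational expectation} is an expectation on $(S_1)_\bot\times(S_2)_\bot$.
The tags $\one$ and $\two$ refer to its two arguments.

\subsection{Distances between probability distributions}
\begin{definition}[Kantorovich distance]
Let $\Gamma(\mu_1,\mu_2)$ be the set of probability measures with marginals
$\mu_1$ and $\mu_2$. Define
\[
 E^\#(\mu_1,\mu_2)=\inf_{\gamma\in\Gamma(\mu_1,\mu_2)}\int E\,d\gamma,
 \qquad
 \rpe(c_1,c_2,E)(s_1,s_2)=E^\#(\sem{c_1}s_1,\sem{c_2}s_2).
\]
\end{definition}

The values of $E$ at $\bot$ select a treatment of divergence. Given an expectation
$E$ on $S_1\times S_2$, let $E^\bot$ extend it by $0$ at $(\bot,\bot)$ and by
$\infty$ where exactly one argument is $\bot$. Then $\rpe(c,c,E^\bot)$ is the
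distance between sub-distributions used in~\cite{rpe}. For Boolean $E$, this
extension gives the validity of \textsc{pRHL}. Extending $E$ by $0$ everywhere
gives the $\star$-couplings of~\cite{erhl}. The infimum is attained for Boolean
$E$, and for countably supported distributions (Lemma~\ref{lem:compact}).

Borel functions would be too small a class. Let $B\subseteq[0,1)^2$ be a Borel set
whose first projection is not Borel~\cite[14.2]{Kechris}. Let $a$ sample $x$
uniformly from $[0,1)$, and let $E=[(t\one,\,x\two-x\one\bmod 1)\notin B]$. If
$t\one$ lies in the projection, a rotation is a coupling of cost $0$. Otherwise
every coupling has cost $1$. So $\rpe(a,a,E)$ is not Borel.

The next two lemmas are standard in spirit. We prove them in
Appendix~\ref{app:prelim}.

\begin{lem}[Composition]\label{lem:comp}
Let $\kappa_i\colon X_i\to\Dist(Y_i)$ be kernels, let $E$ be an expectation on
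$Y_1\times Y_2$, and put $G(x_1,x_2)=E^\#(\kappa_1x_1,\kappa_2x_2)$.
\begin{enumerate}
\item $G$ is an expectation.
\item For all $\pi\in\Dist(X_1\times X_2)$ and $\varepsilon>0$ there is a kernel
  $\gamma$ with $\gamma(x_1,x_2)\in\Gamma(\kappa_1x_1,\kappa_2x_2)$ everywhere and
  $\int E\,d(\pi;\gamma)\le\int G\,d\pi+\varepsilon$.
\item $E^\#(\mu_1;\kappa_1,\ \mu_2;\kappa_2)\le G^\#(\mu_1,\mu_2)$ for all
  $\mu_i\in\Dist(X_i)$.
\end{enumerate}
\end{lem}

\begin{lem}[Gluing]\label{lem:glue}
For Borel maps $p_i\colon X_i\to Y_i$ and an expectation $E$ on $Y_1\times Y_2$,
\[
 \bigl(E\circ(p_1\times p_2)\bigr)^\#(\mu_1,\mu_2)=E^\#(\mu_1;p_1,\ \mu_2;p_2).
\]
\end{lem}

\section{Computing expected sensitivity with prophecies}\label{sec:calculus}

\subsection{Two unsuccessful attempts: stepwise couplings and duality}
The first attempt is to couple instructions one at a time, allowing either program
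to wait. It fails on a variant of~\cite[Example~1]{rpe}.

\begin{example}\label{ex:swap}
Let $B$ be a fair coin, and let
\[
 c_1=(x\Rand B;\ y\Rand B),\qquad c_2=(y\Rand B;\ x\Rand B),\qquad
 E=(x\one=x\two\wedge y\one=y\two)^\bot .
\]
The distance is $0$. But a stepwise proof would have to draw the two values of $x$
together and the two values of $y$ together, and no schedule does both.
\end{example}

The second attempt is the duality rule of~\cite{qotl,unbounded}. It concludes
$\rpe(c_1,c_2,E)\le F$ if
\[
 \int f_1\,d\sem{c_1}s_1+\int f_2\,d\sem{c_2}s_2\le F(s_1,s_2)
\]
for all bounded $f_1,f_2$ with $f_1(t_1)+f_2(t_2)\le E(t_1,t_2)$. This is correct
in the discrete setting of those papers. A known duality gap~\cite{BSch} makes it
unsound in ours.

\begin{example}\label{ex:gap}
Let both programs sample $x$ uniformly from $[0,1)$, and let $E$ be the Boolean
assertion $x\one<x\two$. No coupling satisfies $E$, because the two means are
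equal. So the distance is $\infty$. Now let $f_1,f_2$ be bounded Borel functions
with $f_1(x)+f_2(y)\le0$ for $x<y$. Then
$\int_0^{1-h}(f_1(x)+f_2(x+h))\,dx\le0$ for every $h\in(0,1)$. Letting $h\to0$
gives $\int f_1+\int f_2\le0$, so the rule would prove the bound $0$.
\end{example}

\subsection{Compositional bounds by relational pre-expectations}
Figure~\ref{fig:rules} gives the calculus. Derivations are finite trees. We read
programs up to associativity of sequencing and the unit laws for $\Skip$, and we
identify $\Skip$ with $\While{\mathsf{false}}{\Skip}$. These identifications
preserve the semantics. They make the one-sided rules special cases of
\textsc{Atom}, \textsc{Seq} and \textsc{While}.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule*[right=Top]{ }{\jdg{\infty}{c_1}{c_2}{E}}
\and
\inferrule*[right=Atom]{ }{\jdg{\rpe(a_1,a_2,E)}{a_1}{a_2}{E}}
\and
\inferrule*[right=Seq]
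 {\jdg{F}{c_1}{c_2}{G}\\ \jdg{G}{c_1'}{c_2'}{E}}
 {\jdg{F}{c_1;c_1'}{c_2;c_2'}{E}}
\and
\inferrule*[right=Conseq]
 {\jdg{F_j}{c_1}{c_2}{E_j}\ \ (j=1,2)\\ \min(F_1,F_2)\le F\\ E\le\min(E_1,E_2)}
 {\jdg{F}{c_1}{c_2}{E}}
\and
\inferrule*[right=Cond-L]
 {\jdg{F}{c}{c_2}{E}\\ \jdg{F'}{c'}{c_2}{E}}
 {\jdg{[e\one]\cdot F+[\neg e\one]\cdot F'}{\Cond{e}{c}{c'}}{c_2}{E}}
\and
\inferrule*[right=While]
 {\jdg{e_1\one\wedge e_2\two\mid I}{c_1}{c_2}{I}\\\\
  \jdg{e_1\one\wedge\neg e_2\two\mid I}{c_1}{\Skip}{I}\\
  \jdg{\neg e_1\one\wedge e_2\two\mid I}{\Skip}{c_2}{I}\\\\
  \jdg{e_i\one\wedge V_i\one\le n\two}{c_i}{\Skip}{V_i\one<n\two}\ \ (i=1,2)\\
  \mathrm{Exit}}
 {\jdg{I}{\While{e_1}{c_1}}{\While{e_2}{c_2}}{E}}
\and
\inferrule*[right=Prophecy]
 {\ann{c_i}{\hat c_i}{\Lambda_i}{\Lambda_i'}\ \ (i=1,2)\\
  \jdg{F}{\hat c_1}{\hat c_2}{E\circ(p_1\times p_2)}}
 {\jdg{\lambda s_1s_2.\,F^\#(\bar\Lambda_1s_1,\bar\Lambda_2s_2)}{c_1}{c_2}{E}}
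\end{mathpar}
\caption{The calculus. Rule \textsc{Cond-R} is the mirror image of
\textsc{Cond-L}.}\label{fig:rules}
\end{figure}

\paragraph*{Bounding the pre-expectation for loops.}
Rule \textsc{While} uses an invariant $I$ and two \emph{variants}, which are Borel
maps $V_i\colon(S_i)_\bot\to\NN\cup\{\infty\}$. The first three premises say that
$I$ is preserved when the loops with a true guard take one step. In the variant
premises, the right-hand state is a single logical variable $n\in\NN$, and
comparisons with $n$ are false when that state is $\bot$. These premises say that
a finite variant decreases. The constant $\infty$ is always a variant, by
\textsc{Top}.

To state the last premise, let $s_i^*=\bot$ if $e_i(s_i)$ holds, and $s_i^*=s_i$
otherwise. We require:
\[
 \mathrm{Exit}:\qquad E(s_1^*,s_2^*)\le I(s_1,s_2)\quad
 \text{unless $e_i(s_i)$ holds and $V_i(s_i)<\infty$ for some $i$.}
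\]
Where both guards are false, this is the usual condition $E\le I$. Elsewhere it
says that the invariant must pay for divergence, unless a variant excludes it.

\subsection{Reasoning with prophecies}
Let $z$ be a fresh variable ranging over a space $Z$. Put $\hat S=S\times Z$, and
let $p\colon\hat S_\bot\to S_\bot$ erase $z$. A \emph{link} is a kernel
$\Lambda\colon S\to\Dist(Z)$, which we read as the law of $z$ given the current
state. It induces a kernel $\bar\Lambda\colon S_\bot\to\Dist(\hat S_\bot)$ by
$\bar\Lambda s=\delta_s\otimes\Lambda s$ and $\bar\Lambda\bot=\delta_\bot$.

The judgment $\ann{c}{\hat c}{\Lambda}{\Lambda'}$ of Figure~\ref{fig:ann} replaces
each atomic command $a$ by an atomic command $\hat a$ over $\hat S$, and leaves the
guards unchanged. The command $\hat a$ may read $z$ and may be biased by it. The
premise of \textsc{P-Atom} says that the bias vanishes once $z$ is averaged out,
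and that the link is restored. In \textsc{P-While}, any solution of the equation
for $\Lambda$ is allowed. No minimality or termination argument is needed.

\begin{figure}[t]
\small
\begin{mathpar}
\inferrule*[right=P-Atom]
 {\bar\Lambda;\sem{\hat a}=\sem a;\bar\Lambda'}
 {\ann{a}{\hat a}{\Lambda}{\Lambda'}}
\and
\inferrule*[right=P-Seq]
 {\ann{c}{\hat c}{\Lambda}{\Lambda'}\\ \ann{c'}{\hat c'}{\Lambda'}{\Lambda''}}
 {\ann{c;c'}{\hat c;\hat c'}{\Lambda}{\Lambda''}}
\and
\inferrule*[right=P-Cond]
 {\ann{c}{\hat c}{\Lambda_t}{\Lambda'}\\ \ann{c'}{\hat c'}{\Lambda_f}{\Lambda'}\\
  \Lambda=[e]\Lambda_t+[\neg e]\Lambda_f}
 {\ann{\Cond{e}{c}{c'}}{\Cond{e}{\hat c}{\hat c'}}{\Lambda}{\Lambda'}}
\and
\inferrule*[right=P-While]
 {\ann{c}{\hat c}{\Lambda_t}{\Lambda}\\ \Lambda=[e]\Lambda_t+[\neg e]\Lambda'}
 {\ann{\While{e}{c}}{\While{e}{\hat c}}{\Lambda}{\Lambda'}}
\end{mathpar}
\caption{Adding a prophecy variable to one program.}\label{fig:ann}
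\end{figure}

\begin{lem}[Intertwining]\label{lem:inter}
If $\ann{c}{\hat c}{\Lambda}{\Lambda'}$, then
$\bar\Lambda;\sem{\hat c}=\sem c;\bar\Lambda'$. In particular,
$\bar\Lambda;\sem{\hat c};p=\sem c$.
\end{lem}

Rule \textsc{Prophecy} therefore lets us couple the initial values of two prophecy
variables in any way, and then reason about $\hat c_1$ and $\hat c_2$. In
Example~\ref{ex:swap}, it is enough to let $c_2$ prophesy its value of $x$ and
$c_1$ its value of $x$, and to couple the two prophecies by the identity. The
samplings of $x$ become assignments, and the samplings of $y$ can be aligned.

We now state the main result.

\begin{theorem}[Soundness and completeness]\label{thm:main}
Let $c_1,c_2$ be programs and let $E,F$ be relational expectations. Then
\[
 \jdg{F}{c_1}{c_2}{E}\qquad\Longleftrightarrow\qquad\rpe(c_1,c_2,E)\le F .
\]
In particular, $\rpe(c_1,c_2,E)$ is the least derivable pre-expectation. A valid
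judgment has a derivation with one use of \textsc{Prophecy} such that:
\begin{enumerate}
\item if $E$ and $F$ are Boolean, every expectation in the derivation is Boolean;
\item if $S_1$ and $S_2$ are countable, every state space in the derivation is
  countable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Sketch]
For soundness, the main case is \textsc{While}. We build a coupled pair of chains
by measurable selection and apply Fatou's lemma along it. For completeness, each
program prophesies its whole trace if that is finite, and only the fact of
divergence otherwise. Given the prophecy, a run either replays a known finite
trace or diverges almost surely. The one-sided rules are exact in both cases, and
Lemma~\ref{lem:glue} turns couplings of outputs into couplings of prophecies. The
full proofs are in Appendices~\ref{app:sound} and~\ref{app:complete}.
\end{proof}

By item~(1), the Boolean fragment derives every valid \textsc{pRHL} judgment, with
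or without termination. The new rule cannot be dropped.

\begin{prop}\label{prop:needed}
In Example~\ref{ex:swap}, if $\jdg{F}{c_1}{c_2}{E}$ is derived without
\textsc{Prophecy}, then $F=\infty$ on $S_1\times S_2$.
\end{prop}

\paragraph*{Remark (Meaning of completeness).}
As in Cook's theorem~\cite{Cook}, the derivation in Theorem~\ref{thm:main} is read
off the semantics. The theorem says that the rules are never the obstacle to a
proof. It does not give a procedure for finding links or invariants.

\subsection{Embedding the lockstep calculus}\label{sec:embed}
For an expectation $E$ on $S\times S$, the transformer of~\cite{rpe} is defined by
\begin{align*}
 \lrpe(a,E)&=\lambda s_1s_2.\,E^\#(\sem a s_1,\sem a s_2), &
 \lrpe(\Cond{e}{c}{c'},E)&=\mathit{br}_e(\lrpe(c,E),\lrpe(c',E)),\\
 \lrpe(c;c',E)&=\lrpe(c,\lrpe(c',E)), &
 \lrpe(\While{e}{c},E)&=\mathsf{lfp}\,X.\,\mathit{br}_e(\lrpe(c,X),E),
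\end{align*}
where
\[
 \mathit{br}_e(X,Y)=[e\one\wedge e\two]\cdot X+[\neg e\one\wedge\neg e\two]\cdot Y
 +[e\one\ne e\two]\cdot\infty .
\]
On an uncountable space the expectations do not form a complete lattice, so the
existence of the least fixed point is part of the next statement.

\begin{theorem}[Soundness of $\lrpe$ for Borel distributions]\label{thm:embed}
For every program $c$ and every expectation $E$ on $S\times S$, the least fixed
points above exist among the expectations, and
$\jdg{\lrpe(c,E)^\bot}{c}{c}{E^\bot}$ is derivable without \textsc{Prophecy}.
Hence $\rpe(c,c,E^\bot)\le\lrpe(c,E)$ on $S\times S$.
\end{theorem}

\begin{proof}[Proof Sketch]
The function $\lrpe(c,E)$ is the value of a control problem with nonnegative costs
whose controls are couplings. The derivation uses the trivial variants. See
Appendix~\ref{app:embed}.
\end{proof}

\section{Example: Products of Random Matrices}\label{sec:example}

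\subsection{Background}
A product of independent, identically distributed matrices has the same law in
either order. This observation underlies the backward iteration of random
maps~\cite{DF}. We verify it for a random, possibly infinite, number of factors.
Let $d$ be any distribution on real square matrices of a fixed size, and let
$q_0,q_1,\ldots\in[0,1]$. Consider
\begin{align*}
 \mathbf{fwd}&=\While{b}{\bigl((A,b)\Rand d\otimes\mathrm{Bern}(q_k);\
   (M,k)\leftarrow(MA,\,k+1)\bigr)},\\
 \mathbf{bwd}&=\While{b}{\bigl((A,b)\Rand d\otimes\mathrm{Bern}(q_k);\
   (M,k)\leftarrow(AM,\,k+1)\bigr)}.
\end{align*}
Both start with $b=\mathsf{true}$, $k=0$ and $M=\mathrm{Id}$. They diverge with
probability $\prod_kq_k$, which may be positive. We show that the distance for
$E=(M\one=M\two)^\bot$ is $0$, without computing the law of $M$.

\subsection{Verifying the equivalence}
Let $z$ range over finite lists of matrices and a symbol $\omega$. Let $L_k$ give
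$\omega$ the probability $\prod_{j\ge k}q_j$, and give lists of length $m\ge1$ the
probability $q_k\cdots q_{k+m-2}(1-q_{k+m-1})$, with independent entries of law
$d$. With the convention $A\cdot\omega=\omega$,
\begin{equation}\label{eq:L}
 L_k\text{ is the law of }A\cdot z',\text{ where }
 (A,z')\sim d\otimes\bigl(q_kL_{k+1}+(1-q_k)\delta_\nil\bigr).
\end{equation}
In both programs we use the following links:
\begin{itemize}
\item $[b]L_k+[\neg b]\delta_\nil$ at the loop head;
\item $L_k$ at the start of the body;
\item $[b]L_{k+1}+[\neg b]\delta_\nil$ after the sampling;
\item $\delta_\nil$ at the exit.
\end{itemize}
The assignment is left unchanged. The sampling is replaced as follows. If
$z=A'\cdot z'$ is finite, set $(A,b,z)\leftarrow(A',\,z'\ne\nil,\,z')$. Otherwise
draw $A$ from $d$ and set $b\leftarrow\mathsf{true}$. The premise of
\textsc{P-Atom} for this command follows from~\eqref{eq:L}.

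Write $\Pi z$ for the product of a list and $z^R$ for its reversal. The invariant
is $R^\bot$, where $R$ says that $b=(z\ne\nil)$ on both sides, and that either both
prophecies are $\omega$, or they are lists of equal length with
\[
 M\one\cdot\Pi z\one=\Pi(z\two^R)\cdot M\two .
\]
The guards agree on $R$. One iteration moves a factor from $z$ into $M$ on each
side, so the bodies preserve $R$ under any coupling. We take both variants to be
$\infty$. Exit holds where both guards are true because $E(\bot,\bot)=0$. It holds
where both are false because then $z\one=z\two=\nil$.

Finally, $L_0$ is invariant under reversal, with $\omega^R=\omega$. The coupling
$z\two=z\one^R$ satisfies $R$ in the initial states, so \textsc{Prophecy} gives the
bound $0$.

\section{Extensions: Relative Completeness and Continuity}\label{sec:ext}

\subsection{Relative completeness over arithmetic}
Theorem~\ref{thm:main} allows any expectation as an assertion, as do the
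completeness theorems of~\cite{qotl,unbounded}. For integer programs, first-order
assertions suffice. Call $f\colon\NN^k\to[0,\infty]$ \emph{arithmetical} if the
relation $r<f(x)$, for rational $r$, is first-order definable in $(\NN,+,\times)$.
Lists, rationals and $\bot$ are coded as numbers in a standard way.

\begin{theorem}[Relative completeness]\label{thm:cook}
Suppose that all variables range over $\NN$, and that the guards, the
probabilities $(\sem a s)(\{t\})$, and $E$ and $F$ are arithmetical. If
$\rpe(c_1,c_2,E)\le F$, then $\jdg{F}{c_1}{c_2}{E}$ has a derivation in which all
expectations, links, variants and atomic commands are arithmetical. All its side
conditions are true sentences of first-order arithmetic.
\end{theorem}

\subsection{Continuity of the lockstep calculus}
A transformer is \emph{continuous} if it preserves suprema of increasing sequences
of expectations. Continuity of $\lrpe(c,-)$ is proved in~\cite{rpe} for finitely
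supported sampling. An atomic command $a$ is \emph{discrete} if every $\sem a s$ is
concentrated on a countable set.

\begin{theorem}[Continuity of $\lrpe$]\label{thm:cont}
If every atomic command of $c$ is discrete, then $\lrpe(c,-)$ is continuous. If an
atomic command $a$ is not discrete, then $\lrpe(a,-)$ is not continuous.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:ext}.

\section{Related work}\label{sec:related}

\textit{Completeness of relational logics.}
The logic eRHL~\cite{erhl} is complete, on almost surely terminating discrete
programs, for equivalence, statistical distance, differential privacy and
\textsc{pRHL} judgments. It reaches the last of these through quantitative
assertions and Strassen's theorem. Barthe et al.~\cite{qotl} add the duality rule
and cover all bounded post-expectations. They remark that a direct proof, showing
that the rules build all couplings, seems difficult. Boundedness is removed
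in~\cite{unbounded}. These two papers also treat quantum programs, which we do not.
Our one-sided reasoning follows eRHL. Our loop rule descends from the asynchronous
rules of~\cite{xprhl} and~\cite[\S8]{rpe}, with Exit in place of their termination
hypotheses.
\\[0.5em]
\textit{Prophecies and presampling.}
The idea that prophecy variables make a stepwise proof method complete is due to
Abadi and Lamport~\cite{AL}, for nondeterministic systems. The closest
probabilistic device is the presampling tape of Clutch~\cite{clutch}, which holds
finitely many samples drawn in advance. Infinite tapes are simulated in a unary
logic in~\cite{ceris}, and tape semantics is studied in~\cite{tapes}. A link is
more general than a tape, since it may describe any random feature of the future,
such as termination. We know of no earlier completeness theorem for couplings that
is based on tapes or prophecies.
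\\[0.5em]
\textit{Tools from probability and control.}
The premise of \textsc{P-Atom} is an intertwining relation in the sense of Rogers
and Pitman~\cite{RP}. Conditioning on divergence is a Doob $h$-transform.
Couplings that look into the future go back to the maximal coupling of
Griffeath~\cite{Griffeath}. Our treatment of measurability is that of Bertsekas and
Shreve~\cite{BS}, and the compactness argument in Lemma~\ref{lem:compact} is
standard in optimal transport~\cite{Villani}. An expressive assertion language for
unary pre-expectations was given by Batz et al.~\cite{Batz}.

\section{Conclusion}\label{sec:conc}
With one rule for prophecies, coupling proofs compute the Kantorovich distance
exactly, for programs that may sample continuously and may diverge. We have not
treated recursion, conditioning or demonic choice. The last seems to need a new
idea, because an adversary must not be able to read the prophecy. It would also be
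useful to find classes of programs for which small links can be synthesized.

\begin{thebibliography}{99}
\bibitem{AL} M. Abadi and L. Lamport. The existence of refinement mappings.
\emph{Theoret. Comput. Sci.} 82, 1991.
\bibitem{rpe} A. Aguirre, G. Barthe, J. Hsu, B. L. Kaminski, J.-P. Katoen and
C. Matheja. A pre-expectation calculus for probabilistic sensitivity. POPL 2021.
arXiv:1901.06540.
\bibitem{erhl} M. Avanzini, G. Barthe, D. Davoli and B. Gr\'egoire. A quantitative
probabilistic relational Hoare logic. POPL 2025. arXiv:2407.17127.
\bibitem{unbounded} G. Barthe, M. Gao, J. K. A. Khan, M. Muis, I. Renison,
K. Sakabe, M. Walter, Y. Xu, T. Yu and L. Zhou. Complete relational logic for
infinite-dimensional quantum programs with unbounded assertions. LICS 2026.
arXiv:2510.07051.
\bibitem{qotl} G. Barthe, M. Gao, T. Wang and L. Zhou. Complete quantum relational
Hoare logics from optimal transport duality. LICS 2025. arXiv:2501.15238.
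\bibitem{xprhl} G. Barthe, B. Gr\'egoire, J. Hsu and P.-Y. Strub. Coupling proofs
are probabilistic product programs. POPL 2017. arXiv:1607.03455.
\bibitem{prhl} G. Barthe, B. Gr\'egoire and S. Zanella-B\'eguelin. Formal
certification of code-based cryptographic proofs. POPL 2009.
\bibitem{Batz} K. Batz, B. L. Kaminski, J.-P. Katoen and C. Matheja. Relatively
complete verification of probabilistic programs. POPL 2021.
\bibitem{BSch} M. Beiglb\"ock and W. Schachermayer. Duality for Borel measurable
cost functions. \emph{Trans. Amer. Math. Soc.} 363, 2011.
\bibitem{BS} D. P. Bertsekas and S. E. Shreve. \emph{Stochastic Optimal Control:
The Discrete-Time Case}. Academic Press, 1978.
\bibitem{tapes} L. Cohen and T. Samara. Evidence-tracked tape semantics for
probabilistic computation. arXiv:2605.07259, 2026.
\bibitem{Cook} S. A. Cook. Soundness and completeness of an axiom system for
program verification. \emph{SIAM J. Comput.} 7, 1978.
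\bibitem{ceris} M. de Medeiros, P. Liu, K. H. Li, A. Aguirre, L. Birkedal and
J. Tassarotti. Verifying exact samplers for continuous distributions with a
discrete program logic. LICS 2026. arXiv:2605.13526.
\bibitem{DF} P. Diaconis and D. Freedman. Iterated random functions.
\emph{SIAM Review} 41, 1999.
\bibitem{clutch} S. O. Gregersen, A. Aguirre, P. G. Haselwarter, J. Tassarotti and
L. Birkedal. Asynchronous probabilistic couplings in higher-order separation
logic. POPL 2024. arXiv:2301.10061.
\bibitem{Griffeath} D. Griffeath. A maximal coupling for Markov chains.
\emph{Z. Wahrsch. Verw. Gebiete} 31, 1975.
\bibitem{Kechris} A. S. Kechris. \emph{Classical Descriptive Set Theory}.
Springer, 1995.
\bibitem{RP} L. C. G. Rogers and J. W. Pitman. Markov functions.
\emph{Ann. Probab.} 9, 1981.
\bibitem{Villani} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\end{thebibliography}

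\appendix

\section{Background: Analytic Sets}\label{app:background}
We use the following published facts. Numbers refer to~\cite{BS}.
\begin{description}
\item[(A1)] Expectations are closed under sums, products, countable suprema and
infima, and precomposition with Borel maps (Lemma~7.30). They are universally
measurable. Integrals are taken with respect to completed measures, and
$\int E\,d(\mu;\kappa)=\int(\int E\,d\kappa(x))\,\mu(dx)$ (Prop.~7.45).
\item[(A2)] If $E$ is an expectation on $X\times Y$ and $\kappa$ is a kernel, then
$x\mapsto\int E(x,y)\,\kappa(x)(dy)$ is an expectation (Prop.~7.48).
\item[(A3)] Let $D\subseteq X\times Y$ be Borel with nonempty sections $D_x$, and
let $f$ be an expectation on $D$. Then $f^*(x)=\inf_{y\in D_x}f(x,y)$ is an
expectation. For each $\varepsilon>0$ there is a universally measurable $\varphi$
with $\varphi(x)\in D_x$ and $f(x,\varphi(x))\le f^*(x)+\varepsilon$ for all $x$
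(Props.~7.47 and~7.50).
\item[(A4)] Given $\pi\in\Dist(X)$, a universally measurable map from $X$ to a
space agrees with a Borel map outside a $\pi$-null Borel set (Lemma~7.27, with the
Borel isomorphism theorem).
\item[(A5)] Let $D\subseteq X\times U$ be Borel with nonempty sections, let
$\kappa\colon X\times U\to\Dist(X)$ be a kernel, and let $g$ be an expectation on
$D$. Put $(TJ)(x)=\inf_{u\in D_x}\bigl(g(x,u)+\int J\,d\kappa(x,u)\bigr)$. Then
there is a least expectation $J$ with $TJ\le J$ (Cor.~9.4.1, Props.~9.8 and~9.10).
\end{description}

\section{Section 2: Omitted Proofs}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
The set of triples $(x_1,x_2,\gamma)$ with
$\gamma\in\Gamma(\kappa_1x_1,\kappa_2x_2)$ is Borel, because taking marginals is a
Borel map. Its sections contain the product couplings. The function
$\gamma\mapsto\int E\,d\gamma$ is an expectation by (A2). So (A3) gives~(1), along
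with an $\varepsilon$-optimal selector $\varphi$.

By (A4), $\varphi$ is Borel outside a $\pi$-null Borel set. Replace it by the
product coupling on that set. The result is a kernel $\gamma$ with
$\int E\,d\gamma(x)\le G(x)+\varepsilon$ for $\pi$-almost all $x$. Integrating
gives~(2). If $\pi\in\Gamma(\mu_1,\mu_2)$, then
$\pi;\gamma\in\Gamma(\mu_1;\kappa_1,\ \mu_2;\kappa_2)$, which gives~(3).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Put $\nu_i=\mu_i;p_i$ and $E'=E\circ(p_1\times p_2)$. The image of a coupling of
$\mu_1,\mu_2$ is a coupling of $\nu_1,\nu_2$ with the same cost, which
gives~``$\ge$''.

For ``$\le$'', disintegrate $\mu_i$ along $p_i$~\cite[17.35]{Kechris}. This gives
kernels $\kappa_i$ with $\nu_i;\kappa_i=\mu_i$, such that $\kappa_i(y)$ is
concentrated on $p_i^{-1}(y)$ for all $y$ outside a $\nu_i$-null Borel set. Thus
$E'^\#(\kappa_1y_1,\kappa_2y_2)=E(y_1,y_2)$ outside a set that is null for every
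coupling of $\nu_1,\nu_2$. Now apply Lemma~\ref{lem:comp}(3).
\end{proof}

\section{Soundness: Omitted Proofs}\label{app:sound}

\begin{proof}[Proof of Lemma~\ref{lem:inter}]
We use induction on the derivation. The case \textsc{P-Atom} is its premise, and
\textsc{P-Seq} follows by composing kernels. For \textsc{P-Cond}, the guard has the
value $e(s)$ almost surely under $\bar\Lambda s$, so the hypothesis for the
selected branch applies.

For \textsc{P-While}, let $K$ and $\hat K$ be the step kernels of the loops $w$ and
$\hat w$. The same case distinction gives $\bar\Lambda;\hat K=K;\bar\Lambda$. Hence
$\bar\Lambda;\hat K^n=K^n;\bar\Lambda$ for all $n$. Evaluate both sides at a state
$s$ and on a Borel set $B\subseteq(S\setminus e)\times Z$. On $S\setminus e$, the
measures $K^ns$ increase to $\sem w s$, and $\Lambda=\Lambda'$. The analogous
convergence holds for $\hat K$. So monotone convergence gives
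\[
 (\bar\Lambda s;\sem{\hat w})(B)=(\sem w s;\bar\Lambda')(B).
\]
Both measures vanish on $e\times Z$, and both have total mass $1$. So they also
agree at $\bot$. The last claim of the lemma holds because $\bar\Lambda';p$ is the
identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, left to right]
We use induction on the derivation. Rules \textsc{Top}, \textsc{Atom},
\textsc{Conseq} and \textsc{Cond} are immediate from the definition of $\rpe$. Rule
\textsc{Seq} is Lemma~\ref{lem:comp}(3).

\emph{Case \textsc{Prophecy}.} Put $E'=E\circ(p_1\times p_2)$. By
Lemmas~\ref{lem:inter} and~\ref{lem:glue}, and then by Lemma~\ref{lem:comp}(3) and
the induction hypothesis,
\[
 E^\#(\sem{c_1}s_1,\sem{c_2}s_2)
 =E'^\#(\bar\Lambda_1s_1;\sem{\hat c_1},\ \bar\Lambda_2s_2;\sem{\hat c_2})
 \le F^\#(\bar\Lambda_1s_1,\bar\Lambda_2s_2).
\]

\emph{Case \textsc{While}.} Let $K_1,K_2$ be the step kernels of the loops
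$w_1,w_2$. The first three premises give
\[
 I^\#(K_1t_1,K_2t_2)\le I(t_1,t_2)
\]
whenever some guard is true. This also holds when both guards are false, since
then neither side moves.

Fix $(s_1,s_2)$ and $\varepsilon>0$, and let $\pi_0=\delta_{(s_1,s_2)}$. Given
$\pi_n$, let $\gamma_n$ be the kernel from Lemma~\ref{lem:comp}(2) for $K_1,K_2,I$,
the measure $\pi_n$ and the error $\varepsilon2^{-n-1}$. Put
$\pi_{n+1}=\pi_n;\gamma_n$. Then
\begin{equation}\label{eq:super}
 \int I\,d\pi_n\le I(s_1,s_2)+\varepsilon\qquad\text{for all }n.
\end{equation}
Let $(X^1_n,X^2_n)_n$ be the Markov chain from $(s_1,s_2)$ with kernels $\gamma_n$.
Given the joint past, $X^i_{n+1}$ has law $K_iX^i_n$. So each $X^i$ is a
$K_i$-chain. Let $O_i$ be its first state at which $e_i$ is false, or $\bot$ if
there is none. Then the law of $(O_1,O_2)$ is a coupling of $\sem{w_1}s_1$ and
$\sem{w_2}s_2$.

By the variant premise, almost surely $V_i(X^i_{n+1})<V_i(X^i_n)$ whenever
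$e_i(X^i_n)$ holds and $V_i(X^i_n)<\infty$. Hence, almost surely, each side $i$
does one of two things:
\begin{itemize}
\item it eventually stays at $O_i$, where $e_i$ is false; or
\item it has $e_i(X^i_n)$ true and $V_i(X^i_n)=\infty$ for all $n$, and $O_i=\bot$.
\end{itemize}
So for all large $n$ we have $(X^i_n)^*=O_i$ on both sides, and the exception in
Exit does not apply. Thus $E(O_1,O_2)\le\liminf_nI(X^1_n,X^2_n)$ almost surely.
Fatou's lemma and~\eqref{eq:super} give
$\mathbb{E}[E(O_1,O_2)]\le I(s_1,s_2)+\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:needed}]
We prove the claim for all post-expectations $E'\ge E$, by induction on the
derivation. The last rule is \textsc{Top}, \textsc{Conseq} or \textsc{Seq}, and the
first two cases are immediate. For \textsc{Seq}, let $G$ be the intermediate
expectation.

If both prefixes are $\Skip$, soundness gives $G\le F$, and the hypothesis applies
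to the second premise. If both suffixes are $\Skip$, soundness gives $E'\le G$, and
it applies to the first premise. In every other split, some variable is sampled in
exactly one of the two suffixes. Every coupling of the suffixes then violates $E$
with probability at least $1/2$. By soundness, $G=\infty$ on $S_1\times S_2$. Since
the prefixes terminate, $F=\infty$ there too.
\end{proof}

\section{Completeness: Omitted Proofs}\label{app:complete}

\paragraph*{One-sided reasoning.}
Define the relational expectation
\[
 \wpl(c,E)(s,y)=\int E(t,y)\,(\sem c s)(dt).
\]
It satisfies $\wpl(c;c',E)=\wpl(c,\wpl(c',E))$. For $w=\While{e}{c}$, it satisfies
\begin{equation}\label{eq:unfold}
 \wpl(w,E)=[e\one]\cdot\wpl(c,\wpl(w,E))+[\neg e\one]\cdot E .
\end{equation}
Let $\tau_c(s)\in\NN\cup\{\infty\}$ be the essential supremum of the number of loop
iterations in the run of $c$ from $s$, counting all loops of $c$. Put
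$\tau_c(\bot)=0$. The map $\tau_c$ is Borel, since $\tau_c(s)\le n$ says that a
Borel set of runs has probability $0$. The Markov property gives two facts.
\begin{description}
\item[(T1)] If $\tau_{c;c'}(s)<\infty$, then $\tau_c(s)<\infty$, and
  $\tau_{c'}(t)<\infty$ for $\sem c s$-almost all $t$.
\item[(T2)] If $e(s)$ holds and $\tau_w(s)<\infty$, then $\tau_c(s)<\infty$, and
  $\tau_w(t)<\tau_w(s)$ for $\sem c s$-almost all $t$.
\end{description}

\begin{lem}\label{lem:oneside}
For every program $c$, every right-hand state space, and every relational
expectation $E$:
\begin{enumerate}
\item $\jdg{\tau_c\one<\infty\mid\wpl(c,E)}{c}{\Skip}{E}$;
\item if $E(\bot,y)\le E(s,y)$ for all $s,y$, then $\jdg{\wpl(c,E)}{c}{\Skip}{E}$.
\end{enumerate}
The derivations do not use \textsc{Prophecy}. The mirror statements also hold.
\end{lem}

\begin{proof}
We use induction on $c$, and apply \textsc{Conseq} without mention. The hypothesis
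of~(2) passes from $E$ to $\wpl(c,E)$, because $\wpl(c,E)(\bot,y)=E(\bot,y)$.

For atomic $c$, use \textsc{Atom}: the only coupling with a point mass is the
product. For a conditional, use \textsc{Cond-L}. For a sequence, use \textsc{Seq},
together with (T1) in case~(1).

For $w=\While{e}{c}$, apply \textsc{While} with $e_2=\mathsf{false}$ and
$V_2=\infty$. The first premise, the third premise and the variant premise for
$i=2$ follow from \textsc{Top}.

In case~(1), take $I=(\tau_w\one<\infty\mid\wpl(w,E))$ and $V_1=\tau_w$. Suppose
that $e(s)$ holds and $\tau_w(s)<\infty$. By (T2) and~\eqref{eq:unfold},
$\tau_c(s)<\infty$ and $\wpl(c,I)(s,y)=I(s,y)$. So the induction hypothesis for $c$
and $I$ gives the second premise. The variant premise follows from (T2) and the
induction hypothesis for $c$ and the Boolean assertion $\tau_w\one<n\two$. For
Exit, $I=E$ where $e$ is false, and $I=\infty$ where $V_1=\infty$.

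In case~(2), take $I=\wpl(w,E)$ and $V_1=\infty$. The second premise follows from
the induction hypothesis and~\eqref{eq:unfold}. For Exit, $I=E$ where $e$ is false,
and $E(\bot,y)\le I(s,y)$ everywhere.

The mirror statements have the mirror proofs, with~(1) supplying the variant
premises.
\end{proof}

\paragraph*{The canonical prophecy.}
Fix a program $c$. Let $Z=S^*\uplus\{\omega\}$, where $S^*$ is the space of finite
lists of states, and put $t\cdot\omega=\omega$. The \emph{trace} of a terminating
run is the list of states produced by its atomic commands. The trace of an infinite
run is $\omega$. For a program point $\ell$, let $\Lambda_\ell s$ be the law of the
trace of the run that starts at $\ell$ in state $s$ and continues to the end of
$c$. This is a link. Put $h_\ell(s)=(\Lambda_\ell s)(\{\omega\})$. Write $\Lambda$
and $\Lambda'$ for the links at the start and at the end of $c$, so that
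$\Lambda's=\delta_\nil$.

Let $a$ be an atomic command leading from $\ell$ to $\ell'$. By the Markov
property,
\begin{equation}\label{eq:markov}
 \Lambda_\ell s\text{ is the law of }t\cdot z',\text{ where }
 (t,z')\sim\sem a s;\bar\Lambda_{\ell'}.
\end{equation}
In particular $h_\ell(s)=\int h_{\ell'}\,d\sem a s$. Define $\hat a$ at $(s,z)$ by
cases:
\begin{itemize}
\item if $z=t\cdot z'$ is a nonempty finite list, move to $(t,z')$;
\item if $z=\omega$ and $h_\ell(s)>0$, move to $(t,\omega)$, where $t$ has law
  $h_{\ell'}(t)\,(\sem a s)(dt)/h_\ell(s)$;
\item otherwise, stay at $(s,z)$.
\end{itemize}
Let $\hat c$ be $c$ with each $a$ replaced by $\hat a$.

Define $\out\colon\hat S_\bot\to S_\bot$ as follows. For finite $z$, let
$\out(s,z)$ be the last element of $s\cdot z$. Let
$\out(s,\omega)=\out(\bot)=\bot$. By construction, $\bar\Lambda;\out=\sem c$. Let
$D$ be the Borel set of those $\hat s\in\hat S_\bot$ such that
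\[
 \sem{\hat c}\hat s;p=\delta_{\out(\hat s)}
 \qquad\text{and}\qquad
 \bigl(\tau_{\hat c}(\hat s)<\infty\ \text{ or }\ \out(\hat s)=\bot\bigr).
\]

\begin{lem}\label{lem:canon}
We have $\ann{c}{\hat c}{\Lambda}{\Lambda'}$, and $(\bar\Lambda s)(D)=1$ for all
$s\in S_\bot$.
\end{lem}

\begin{proof}
We first check that $\bar\Lambda_\ell s;\sem{\hat a}=\sem a s;\bar\Lambda_{\ell'}$.
On $S\times S^*$ this follows from~\eqref{eq:markov}, because $\hat a$ inverts the
map $(t,z')\mapsto t\cdot z'$. On $S\times\{\omega\}$ both sides equal
$h_{\ell'}(t)\,(\sem a s)(dt)$; if $h_\ell(s)=0$, both vanish. So \textsc{P-Atom}
applies. At a guard $e$ with successors $\ell_t$ and $\ell_f$, we have
$\Lambda_\ell=[e]\Lambda_{\ell_t}+[\neg e]\Lambda_{\ell_f}$. These are the side
conditions of \textsc{P-Cond} and \textsc{P-While}. The first claim follows by
induction on subcommands.

Clearly $\bot\in D$, so let $s\in S$. If $z$ is the trace of a terminating run from
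$s$, then $\hat c$ started at $(s,z)$ follows that run deterministically, because
guards depend only on the state. So $(s,z)\in D$.

It remains to consider $z=\omega$ when $(\Lambda s)(\{\omega\})>0$. The program
$\hat c$ never changes the value $\omega$. By Lemma~\ref{lem:inter}, the measure
$\bar\Lambda s;\sem{\hat c}=\sem c s;\bar\Lambda'$ gives no mass to
$S\times\{\omega\}$. Hence $\sem{\hat c}(s,\omega)=\delta_\bot$, and
$(s,\omega)\in D$.
\end{proof}

\begin{lem}\label{lem:run}
For every relational expectation $H$ whose left argument ranges over $S_\bot$,
\[
 \jdg{D\one\mid H\circ(\out\times\mathrm{id})}{\hat c}{\Skip}
 {H\circ(p\times\mathrm{id})}.
\]
The mirror statement also holds.
\end{lem}

\begin{proof}
Put $H_1(\hat s,y)=H(p\hat s,y)$ and $H_2(\hat s,y)=\max(H_1(\hat s,y),H(\bot,y))$.
Apply Lemma~\ref{lem:oneside}(1) to $H_1$ and Lemma~\ref{lem:oneside}(2) to $H_2$,
and call the resulting pre-expectations $F_1$ and $F_2$. Let $\hat s\in D$. If
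$\tau_{\hat c}(\hat s)<\infty$, then $F_1(\hat s,y)=H(\out(\hat s),y)$. Otherwise
$\out(\hat s)=\bot$ and $\sem{\hat c}\hat s=\delta_\bot$, so
$F_2(\hat s,y)=H(\out(\hat s),y)$. Since $H_1\le H_2$, rule \textsc{Conseq} gives
the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, right to left]
Apply the construction to $c_1$ and to $c_2$. Define
\[
 G=D_2\two\mid E\circ(p_1\times\out_2),\qquad
 F_0=D_1\one\wedge D_2\two\mid E\circ(\out_1\times\out_2).
\]
The mirror form of Lemma~\ref{lem:run}, with $H=E\circ(p_1\times\mathrm{id})$,
gives $\jdg{G}{\Skip}{\hat c_2}{E\circ(p_1\times p_2)}$. The lemma itself, with
$H=(D_2\two\mid E\circ(\mathrm{id}\times\out_2))$, gives
$\jdg{F_0}{\hat c_1}{\Skip}{G}$. Rules \textsc{Seq} and \textsc{Prophecy} then
derive the pre-expectation $F_0^\#(\bar\Lambda_1s_1,\bar\Lambda_2s_2)$ for
$c_1\sim c_2$ and $E$.

By Lemma~\ref{lem:canon}, every coupling of $\bar\Lambda_1s_1$ and
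$\bar\Lambda_2s_2$ is concentrated on $D_1\times D_2$. So Lemma~\ref{lem:glue}
gives
\[
 F_0^\#(\bar\Lambda_1s_1,\bar\Lambda_2s_2)
 =E^\#(\bar\Lambda_1s_1;\out_1,\ \bar\Lambda_2s_2;\out_2)
 =\rpe(c_1,c_2,E)(s_1,s_2).
\]
Rule \textsc{Conseq} weakens this to $F$.

The expectations in this derivation are $F$, and those built from $E$, $\infty$ and
the Boolean variant assertions by substitution, case distinction, guarding,
maximum, $\wpl$ and $(-)^\#$. These operations preserve Boolean values, which
proves item~(1). If $S_i$ is countable, then so is $S_i^*\uplus\{\omega\}$, which
proves item~(2).
\end{proof}

\section{Embedding the Lockstep Calculus: Omitted Proofs}\label{app:embed}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
\emph{Existence.} A \emph{solution} for $(c,E)$ is a family of expectations
$J_\ell$ on $S\times S$, indexed by the points of $c$, such that:
\begin{itemize}
\item $J_\ell\ge E$ at the end of $c$;
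\item $J_\ell(s_1,s_2)\ge J_{\ell'}^\#(\sem a s_1,\sem a s_2)$ for an atomic command
  $a$ from $\ell$ to $\ell'$;
\item $J_\ell\ge\mathit{br}_e(J_{\ell_t},J_{\ell_f})$ at a guard $e$ with successors
  $\ell_t,\ell_f$.
\end{itemize}
These are the inequalities $TJ\le J$ of (A5) for the following problem, with $J=0$
at the sink. The states are the triples $(\ell,s_1,s_2)$ and an absorbing sink of
cost $0$. The controls are the elements of $\Dist(S\times S)$. At an atomic command
the allowed controls are the couplings of $\sem a s_1$ and $\sem a s_2$, the cost
is $0$, and the next pair of states is drawn from the control. Elsewhere the
control is ignored. At a guard, the process moves to the common branch at cost $0$,
or to the sink at cost $\infty$ if the guards disagree. At the end it moves to the
sink at cost $E$.

So there is a least solution. Let $R(c,E)$ be its component at the start of $c$. It
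is monotone in $E$, because a solution for a larger $E$ is a solution for a smaller
one.

A solution restricts to a solution for each subcommand, whose post-expectation is
the component at the exit of that subcommand. Conversely, solutions for subcommands
can be pasted together, after lowering each end component to its post-expectation.
With monotonicity, this shows that $R$ satisfies the clauses of $\lrpe$ for atomic
commands, sequences and conditionals.

For $w=\While{e}{c}$, the same argument shows that $X$ is the start component of a
solution for $(w,E)$ if and only if $\Phi(X)\le X$, where
$\Phi(X)=\mathit{br}_e(R(c,X),E)$. So $R(w,E)$ is the least prefixed point of
$\Phi$. Since $\Phi$ is a monotone map on expectations, this is also its least
fixed point. Thus $\lrpe=R$.

\emph{Derivability.} We use induction on $c$. Atomic commands and sequences are
handled by \textsc{Atom}, \textsc{Conseq} and \textsc{Seq}. For a conditional,
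apply \textsc{Cond-L} and \textsc{Cond-R}, with \textsc{Top} for the two mismatched
pairs of branches.

For a loop $w$, apply \textsc{While} with $I=\lrpe(w,E)^\bot$ and
$V_1=V_2=\infty$. The first premise follows from the induction hypothesis and the
fixed-point equation. Where the guards disagree, $I=\infty$; this gives the next
two premises, and Exit at those states. Exit holds where both guards are true
because $E^\bot(\bot,\bot)=0$. It holds where both are false because $I=E^\bot$
there.
\end{proof}

\section{Extensions: Omitted Proofs}\label{app:ext}

\begin{lem}\label{lem:compact}
Let $\mu_1,\mu_2$ be concentrated on countable sets, and let $E_n$ increase to $E$.
Then $E^\#(\mu_1,\mu_2)=\sup_nE_n^\#(\mu_1,\mu_2)$, and the infimum defining
$E^\#(\mu_1,\mu_2)$ is attained.
\end{lem}

\begin{proof}
View couplings as $[0,1]$-valued functions on the product of the two countable
sets. Since $\gamma(s,t)\le\min(\mu_1(s),\mu_2(t))$, dominated convergence shows
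that the marginal conditions survive pointwise limits. So $\Gamma(\mu_1,\mu_2)$ is
compact. By Fatou's lemma, $\gamma\mapsto\int E_n\,d\gamma$ is lower
semicontinuous.

Let $L=\sup_nE_n^\#(\mu_1,\mu_2)$, so that $L\le E^\#(\mu_1,\mu_2)$. The sets
$\{\gamma:\int E_n\,d\gamma\le L+1/n\}$ are nonempty, closed and decreasing, so they
have a common point $\gamma$. Monotone convergence gives $\int E\,d\gamma\le L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cook}]
We show that the derivation of Appendix~\ref{app:complete} has the required form.
Arithmetical functions are closed under the arithmetic operations, definable case
distinctions, suprema over definable sets, products over coded finite lists, and
countable sums. Comparisons between them are definable.

The probability of a finite prefix of a run is a product over a coded list. The
values $(\sem c s)(\{t\})$ and $(\Lambda_\ell s)(\{z\})$ are countable sums of such
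probabilities, or $1$ minus such a sum. The value $\tau_c(s)$ is a supremum over
prefixes of positive probability. It follows that the links, the commands $\hat a$,
the sets $D_i$, the variants and every $\wpl$ in the derivation are arithmetical.

It remains to treat $H^\#(\mu_1,\mu_2)$, for arithmetical $H,\mu_1,\mu_2$ that may
depend on parameters. By Lemma~\ref{lem:compact}, it is the supremum of
$G^\#(\mu_1,\mu_2)$ over the finitely supported, rational-valued $G$ with
$0\le G\le H$. Given $G$, collapse on each side all states that do not occur in its
support to one point. By Lemma~\ref{lem:glue}, $G^\#(\mu_1,\mu_2)$ is the value of
the resulting finite transport problem. By linear programming duality, this is the
supremum of $\int f_1\,d\mu_1+\int f_2\,d\mu_2$ over rational functions $f_i$ on the
collapsed spaces with $f_1(s)+f_2(t)\le G(s,t)$. All these suprema range over coded
finite objects, so $H^\#(\mu_1,\mu_2)$ is arithmetical.

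Every side condition is a universally quantified Boolean combination of comparisons
between arithmetical functions. It is therefore a first-order sentence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
For the first claim, we use induction on $c$. The atomic case is
Lemma~\ref{lem:compact}, and sequences and conditionals are immediate. For a loop
$w=\While{e}{c}$, the map $\Phi_E(X)=\mathit{br}_e(\lrpe(c,X),E)$ is continuous in
$(E,X)$. Hence $\lrpe(w,E)=\sup_k\Phi_E^k(0)$, and each $\Phi_E^k(0)$ is continuous
in $E$. Exchanging the two suprema gives continuity of $\lrpe(w,-)$.

For the second claim, choose $s$ such that $\mu=\sem a s$ is not concentrated on
its countable set $A$ of atoms. Let $\nu$ be $\mu$ conditioned on $S\setminus A$.
Since $\nu$ has no atoms, some Borel map $u\colon S\to[0,1)$ sends it to the
uniform distribution~\cite[17.41]{Kechris}. Define
\[
 P=\{(t,t):t\in A\}\cup\{(t,t'):t,t'\notin A,\ u(t)<u(t')\},\qquad
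 E_n=n\cdot[\neg P].
\]
The $E_n$ increase to the Boolean assertion $P$.

A self-coupling of $\mu$ concentrated on $P$ would yield a self-coupling of $\nu$
with $u(t)<u(t')$ almost surely. This is impossible because the means are equal.
So $\lrpe(a,P)(s,s)=\infty$.

On the other hand, rotation by $h$ is a self-coupling of the uniform distribution
that violates $<$ with probability $h$. By Lemma~\ref{lem:glue}, $\nu$ has
self-couplings that violate $P$ with arbitrarily small probability. Combining them
with the identity coupling on $A$ gives $\lrpe(a,E_n)(s,s)=0$ for every $n$.
\end{proof}

\end{document}
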